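\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}[1]{\textup{(P$_{#1}$)}}

\begin{document}

\title{Flat shadow boundaries of general convex bodies and the optimal number of point light sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Garc\'ia, Jer\'onimo-Castro, Morales-Amaya and Verdusco-Hern\'andez conjectured that a convex body in $\R^n$, $n\geq3$, is an ellipsoid if all point light sources on a surrounding hypersurface create flat shadow boundaries. We prove this with no assumption on the body. Zawalski recently treated boundaries of class $C^3$ (of class $C^5$ if $n=3$), using finitely many sources on each tangent hyperplane, and conjectured that $n+1$ sources are enough. For $n\geq4$ we show that $n$ sources are enough and $n-1$ are not. For $n=3$ we lower his bound from $31$ to $16$. Both bounds hold for bodies of class $C^2$ and for strictly convex bodies of class $C^1$.
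\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many shadow boundaries of a convex body $K\subset\R^n$, $n\geq3$, have to be flat before $K$ is forced to be an ellipsoid? The \emph{shadow boundary} of a point light source $q\notin K$ consists of the points at which the supporting hyperplanes through $q$ touch $K$. It is \emph{flat} if it lies in a hyperplane. We allow sources at infinity, which produce parallel light.

W.~Blaschke \cite{Bl} showed that the sources at infinity suffice. A.~Marchaud \cite{Ma} studied sources on a plane in $\R^3$, and G.R.~Burton \cite{Bu} showed that the sources close to $K$ suffice. These results led to the following problem, which we state in the form given in \cite{Za}.

\begin{conjecture}[{cf. \cite[Conjecture~1]{G1}, \cite[Conjecture~1]{G2}, \cite[Conjecture~3.1]{JMM}}]\label{con}
Let a convex body $K\subset\R^n$, $n\geq3$, lie in the open region bounded by an embedded $(n-1)$-sphere. If all points of this sphere create flat shadow boundaries, then $K$ is an ellipsoid.
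\end{conjecture}

A centrally symmetric case in $\R^3$ was settled in \cite{G2}. J.~Jer\'onimo-Castro, L.~Montejano and E.~Morales-Amaya \cite{JMM} treated smooth bodies inside a polyhedron, by means of the local Blaschke--Kakutani theorem of S.~Ivanov, D.~Mamaev and A.~Nordskova \cite{IMN}. The strongest result known to us is due to B.~Zawalski \cite{Za}, and involves the following condition.

\begin{definition}
Points of a tangent hyperplane $T_p\partial K$ are in \emph{general position} if no $n-1$ of them lie in an $(n-2)$-flat through $p$. A convex body with $C^1$ boundary has \emph{property} \PP{N} if, for every $p\in\partial K$, the hyperplane $T_p\partial K$ contains $N$ light sources in general position whose shadow boundaries are flat.
\end{definition}

By \cite[Theorems~1.3, 1.4 and \S6]{Za}, property \PP{N} characterizes ellipsoids among bodies of class $C^3$ if $N=n+2$, $n\geq5$, or if $N=7$, $n=4$, and among bodies of class $C^5$ if $N=31$, $n=3$. It is conjectured in \cite[\S6.2]{Za} that $N=n+1$ suffices. We determine the optimal number for all $n\geq4$. Call a convex body \emph{regular} if it is strictly convex and its boundary is of class $C^1$.

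\begin{theorem}\label{thm:A}
Let $K\subset\R^n$, $n\geq4$, be a convex body that is regular or has boundary of class $C^2$. If $K$ has property \PP{n}, then it is an ellipsoid.
\end{theorem}

\noindent Bodies of revolution show that \PP{n-1} is not enough. In dimension $3$ we need more sources, but no more smoothness.

\begin{theorem}\label{thm:B}
Let $K\subset\R^3$ be a convex body that is regular or has boundary of class $C^2$. If $K$ has property \PP{16}, then it is an ellipsoid.
\end{theorem}

\noindent From these two theorems we deduce Conjecture~\ref{con} in full.

\begin{theorem}\label{thm:C}
Let $K\subset\R^n$, $n\geq3$, be an arbitrary convex body, and let $\Sigma\subset\R\mathbb P^n$ be a closed set that is disjoint from $K$ and meets every line supporting $K$. If all points of $\Sigma$ create flat shadow boundaries, then $K$ is an ellipsoid. In particular, Conjecture~\ref{con} is true.
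\end{theorem}

Unlike the results of \cite{Za}, Theorem~\ref{thm:A} has no local version. The unit ball of $\ell^p_n$ has $n+1$ sources in general position at all points of a dense open subset of its boundary. In \S\ref{sec:bounds} we explain why this ball, proposed in \cite{Za} as a counterexample for $N=n$, does not contradict our theorem.

The proof has three parts. We first show that flat shadow boundaries force smoothness on a dense open set. We then show that each smooth piece lies in a quadric. For $n\geq4$ this is done by classifying the other possibilities and following them along a shadow boundary until they degenerate. Finally, we show that pieces of different quadrics cannot be joined.

From \cite{Za} we take the identity \eqref{eq:adm} and the use of its symmetry, the orthogonality graph, the reduction to the Maschke--Pick--Berwald theorem, and the elimination leading to a trigonometric polynomial in dimension $3$. The link with projections goes back to S.~Kakutani \cite{Kak}. Our regularity argument is in the spirit of J.-L.~Journ\'e's lemma \cite{Jo}, although no foliations are available, and the way power functions arise in Claim~\ref{cl:types} is modelled on F.~Bohnenblust's characterization of $L_p$ norms \cite{Bo}.

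\section{Definitions and basic concepts}

\subsection{Flat sources}

Put $m=n-1$ and $V=\R^{n+1}$, and let $\hat K\subset V$ be the closed cone over $\{1\}\times K$. We represent points and flats of $\R\mathbb P^n$ by vectors and subspaces of $V$. A \emph{contact pair} $(x,\xi)$ consists of non-zero $x\in\hat K$ and $\xi\in V^*$ with $\xi\geq0$ on $\hat K$ and $\xi(x)=0$. We write $T=\ker\xi$. A source is a vector $q\notin\pm\hat K$, and its shadow boundary is
\[S(q)=\{x:\xi(q)=0\text{ for some contact pair }(x,\xi)\}.\]
If $S(q)$ lies in a hyperplane $H=\ker h$, we call $q$, or the pair $(q,h)$, a \emph{flat source}. The \emph{direction} of a source $q\in T$ is its image $u$ in the $m$-dimensional space $T/x$. General position means that any $m$ of the directions are linearly independent. The letter $A$ denotes constants that may change from line to line.

\begin{lemma}\label{lem:basic}
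Let $(q,h)$ be a flat source, $n\geq2$.
\begin{enumerate}
\item[(a)] We have $h(q)\neq0$, and the projection $\pi v=v-h(v)q/h(q)$ maps $\hat K$ onto $\hat K\cap H$.
\item[(b)] If $\partial K$ is of class $C^1$, then $H$ meets the interior of $K$, and all contact pairs satisfy
\begin{equation}\label{eq:sign}\sgn\xi(q)=-\sgn\big(h(x)/h(q)\big).\end{equation}
\item[(c)] If $K$ is strictly convex, then any limit $(q_*,h_*)$ of flat sources with $q_*\notin\pm\hat K$ and $h_*\neq0$ is a flat source.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\hat K$ in $V/q$ is a closed pointed cone with non-empty interior. It is the convex hull of its boundary, which is the image of $S(q)\cup\{0\}$. Hence $\hat K$ and $\hat K\cap H$ have the same image, which gives (a).

In (b), if $H$ supported $K$, it would be the tangent hyperplane at the points of $S(q)$ and would contain $q$. Next, $0\leq\xi(\pi x)=-\xi(q)h(x)/h(q)$, and $\xi(q)=0$ implies $h(x)=0$. Conversely, if $h(x)=0$, then $(x,\xi\circ\pi)$ is a contact pair. So $\xi$ is proportional to $\xi\circ\pi$, and $\xi(q)=0$.

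In (c), each supporting hyperplane through $q_*$ is a limit of supporting hyperplanes through the approximating sources, and the contact points converge by strict convexity.
\end{proof}

Let $K$ be regular and let $(q_1,h_1)$ be a flat source. Then $K\cap H_1$ is regular, and its contact pairs $(x,\eta)$ correspond to the contact pairs $(x,\eta\circ\pi_1)$ of $K$. Hence, for any other flat source $(q,h)$,
\begin{equation}\label{eq:section}(\pi_1q,\,h|_{H_1})\text{ is a flat source of }K\cap H_1,\text{ provided }\pi_1q\notin\pm\hat K.\end{equation}
Over a non-empty open subset of the boundary of a regular body of dimension at least $2$, the vectors $x$ span $V$ and the covectors $\xi$ span $V^*$. Applied to $K\cap H$, this shows that for $n\geq3$ any open piece of $S(q)$ determines $h$ and $q$ up to scale.

\begin{lemma}\label{lem:ind}
Let $\partial K$ be of class $C^1$ and let $(x,\xi)$ be a contact pair.
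\begin{enumerate}
\item[(a)] If $q_1,\dots,q_k\in T$ are linearly independent flat sources whose span misses $K$, then the forms $h_i|_T$ are linearly independent.
\item[(b)] Let $K$ be regular and let $q_0,\dots,q_m\in T$ be flat sources in general position. Then any $m$ of the $h_i$ are linearly independent on $T/x$. For every subspace $0\neq W\subsetneq T/x$ there is $j$ with $u_j\notin W$ and $h_j|_W\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $h_i(q_i)=1$, and suppose that $\sum c_ih_i=c\xi$ with $c\geq0$ and not all $c_i$ zero. Changing the signs of some pairs $(q_i,h_i)$, we may assume $c_i\geq0$. Choose $\zeta,\zeta_0\in V^*$ with $\zeta(q_i)=1$, $\zeta_0(q_i)=0$ and $\zeta_0>0$ on $\hat K\setminus\{0\}$. For a suitable $\tau$, the form $\zeta+\tau\zeta_0$ supports $\hat K$ at some $x'$. By \eqref{eq:sign} all $h_i(x')$ are negative, so $c\xi(x')<0$, which is absurd. This proves (a) and the first part of (b). Finally, at most $\dim W$ of the $u_j$ lie in $W$, and at most $m-\dim W$ of the $h_j$ vanish on $W$, while there are $m+1$ indices.
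\end{proof}

\subsection{Reduction to regular bodies}

\begin{lemma}\label{lem:C2}
A convex body with $C^2$ boundary and property \PP{n} is regular.
\end{lemma}

\begin{proof}
Suppose that $F=T\cap K$ contains a segment. Take $x\in F$ and $m$ flat sources in $T$ with independent directions. All the $h_i$ vanish on $F$, so they are dependent on $T$, and by Lemma~\ref{lem:ind}(a) the span of the sources meets $K$. Let $q_1,\dots,q_k$ be a minimal subfamily whose span contains a point $w\in F$. After scaling, $q_k-w\in\Span\{q_1,\dots,q_{k-1}\}$.

The flat $E=H_1\cap\dots\cap H_{k-1}$ contains $F$. By Lemma~\ref{lem:ind}(a) it is not contained in $T$, so it meets the interior of $K$. Contact pairs $(x',\xi')$ with $x'\in E$ satisfy $\xi'(q_k)=\xi'(w)\geq0$. By \eqref{eq:sign}, $h_k$ does not change sign on $\hat K\cap E$. As it vanishes on $F$, it is a multiple of $\xi$ on $E$. Normalize contact pairs to unit length. The $C^1$ function $\xi'(q_k)$ on $\partial K$ vanishes on the regular level set $\{h_k=0\}$, so
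\[\xi'(w)\leq A|h_k(x')|\leq A\,\xi(x')\qquad(x'\in\partial K\cap E).\]
Cut $K$ by a $2$-plane in $E$ through $w$, another point of $F$, and an interior point. Near an endpoint, other than $w$, of the resulting boundary segment, the boundary is the graph of a function $\varphi$ with $\varphi(\tau)=0$ for $\tau\leq0$ and $\varphi(\tau)>0$ for $\tau>0$. Here $w=(-c,0)$ with $c>0$. The inequality becomes $(\tau+c)\varphi'-\varphi\leq A\varphi$, and Gronwall's lemma gives $\varphi\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:encl}
Under the assumptions of Theorem~\ref{thm:C}, the body $K$ is regular.
\end{lemma}

\begin{proof}
A line containing a segment of $\partial K$ would contain a flat source $q$. The segment would lie in $H$, and hence so would $q$. Thus $K$ is strictly convex.

Suppose that the tangent cone $D\subset V/x$ at some boundary point $x$ is not a half-space. If $D$ contains a line, let $W=D\cap(-D)$ and let $T$ be any supporting hyperplane at $x$. Otherwise choose $T$ so that $D\cap(T/x)$ is an exposed ray of $D$, and let $W$ be its span. In both cases $0\neq W\subsetneq T/x$. For a flat source $q\in T$, the projection $\pi$ fixes $x$ and maps $D$ and $T$ into themselves, so it maps $W$ into itself. Hence $u\in W$ or $h|_W=0$.

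All directions in $T/x$ are realized by points of $\Sigma$. Take directions outside $W$ converging to a direction in $W$. By compactness and Lemma~\ref{lem:basic}(c), we obtain a flat source with $u\in W$ and $h|_W=0$. Then $h(q)=0$, a contradiction.
\end{proof}

\subsection{Local coordinates}

From now on $K$ is regular. Locally we write $\partial K$ as $x=(1,y,f(y))$, $y\in\R^m$, with $f$ convex. For a flat source $q=(q^0,q',q^n)$, $h=(h^0,h',h^n)$, put
\[u(y)=q'-q^0y,\qquad\psi(y)=h(1,y,f(y)).\]
We normalize $\xi$ so that
\begin{equation}\label{eq:xi}\xi(q)=q^n-q^0f-\nabla f\cdot u.\end{equation}
This expression vanishes exactly on $S(q)=\{\psi=0\}$. There, under the identification $T/x\cong\R^m$, the vector $u$ is the direction of $q$ and $d\psi$ is the form induced by $h$.

A \emph{configuration} based at $y$ is an $n$-tuple $(q_i,h_i)_{i=0}^m$ of flat sources in general position at $y$, with $|q_i|=|h_i|=1$. Its \emph{pattern} is the set of pairs $(i,j)$ with $h_j(q_i)\neq0$.

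\begin{lemma}\label{lem:baire}
Assume \PP{n}. Let $Z$ be a non-empty relatively closed subset of a chart, and fix an open cover of the space of configurations. Then there are a ball $U$ meeting $Z$ and a compact set $\mathcal F$ of configurations, all of the same pattern and in the same member of the cover, such that every point of $Z\cap U$ is the base of a member of $\mathcal F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(c), the configurations of a given pattern, together with their bases, form a locally closed subset of a Euclidean space. It is a countable union of compact sets subordinate to the cover. The sets of their bases are compact and cover $Z$, so Baire's theorem applies.
\end{proof}

\section{Smoothness resulting from flat shadow boundaries}

By \eqref{eq:xi}, along a flat shadow boundary one component of $\nabla f$ is as smooth as $f$ itself. We use this to gain derivatives. The sources need not depend continuously on the point, so we argue by polynomial approximation. Write $B(y,r)$ for Euclidean balls in $\R^m$, and $B_r=B(0,r)$.

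\begin{lemma}\label{lem:approx}
Let $m\geq2$. Let $u_0,\dots,u_m$ be vectors and $\nu_0,\dots,\nu_m$ covectors in $\R^m$, any $m$ of either family being independent. For every $d$ there is $D$, and for every $\eta>0$ there is $\delta>0$, with the following property. Let $X:B_1\to\R^m$ be continuous, $|X|\leq1$. Suppose that for all $y\in B_{1/4}$ and all $i$ there are $\psi\in C^1(B_1)$ with $\psi(y)=0$ and $|d\psi-\nu_i|\leq2\delta$, and a polynomial $R$ of degree at most $d$ in the orthogonal projection to $\ker\nu_i$, such that
\[|X\cdot u_i-R|\leq2\delta\quad\text{on }\{\psi=0\}\cap B_{1/2}.\]
Then on $B_{1/8}$ the map $X$ is within $\eta$ of a polynomial map of degree at most $D$.
\end{lemma}

\begin{proof}
Rescale the vectors so that $\sum u_i=0$, and write $X_i=X\cdot u_i$. Consider maps $X^l$ satisfying the hypothesis with $\delta_l\to0$. It suffices to find a subsequence converging on $B_{1/8}$ to a polynomial map whose degree is bounded in terms of the data. The projection of $\{\psi=0\}\cap B_{1/2}$ contains a ball of radius $1/8$, so the polynomials $R$ have bounded coefficients. Thus $|X_i^l(y')-X_i^l(y'')|\leq A(|y'-y''|+\delta_l)$ on each of these hypersurfaces.

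Fix $y\in B_{1/4}$, a small $r$ and an index $j$. For $i\neq j$, take the $i$th hypersurface through a point where $X^l_i$ attains its maximum over $\overline{B(y,r)}$. These $m$ hypersurfaces have a common point $y^+\in B(y,Ar)$, because their defining functions form a $C^1$-small perturbation of an invertible affine map. Define $y^-$ in the same way from the minima. Evaluating $X^l_j=-\sum_{i\neq j}X^l_i$ at $y^\pm$ gives
\[\sum_{i\neq j}\osc_{B(y,r)}X^l_i\leq\osc_{B(y,Ar)}X^l_j+A(r+\delta_l).\]
Put $\omega(r)=\limsup_l\sum_i\osc_{B(y,r)}X_i^l$. Summing over $j$, we get $m\,\omega(r)\leq\omega(Ar)+Ar$. As $m\geq2$, it follows that $\omega(0+)=0$. So the sequence is equicontinuous, and a subsequence converges locally uniformly on $B_{1/4}$ to a map $X$.

Each $X_i$ is a polynomial of degree at most $d$ on every slice $\{\nu_i=\mathrm{const}\}$. Hence, as a distribution, $X_0=-\sum_{j\geq1}X_j$ is annihilated by $\partial_{v_0}^{d+1}$ and by $\prod_{j\geq1}\partial_{v_j}^{d+1}$, for all choices of $v_i\in\ker\nu_i$. A common complex zero of the symbols of these operators is a multiple of $\nu_0$ and of some other $\nu_j$, so it is $0$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $D+1$. Thus $X_0$ is a polynomial of degree at most $D$. The other components are treated alike.
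\end{proof}

\begin{proposition}\label{prop:smooth}
Assume \PP{n}, $n\geq3$. Every non-empty open subset of $\partial K$ contains a non-empty open set on which $f\in C^{10}$ and $D^2f$ is positive definite.
\end{proposition}

\begin{proof}
For $k\in\{0,9\}$, let $E_k(y,r)$ be the uniform distance on $B(y,r)$ from $\nabla f$ to the polynomial maps of degree at most $k$. We use Campanato's criterion \cite{Ca}: if $0<s<k+1$ is not an integer and $E_k(y,r)=O(r^s)$ locally uniformly in $y$, then $\nabla f$ is locally of H\"older class $C^s$.

Given a configuration, apply Lemma~\ref{lem:approx} with $d=100$ to its directions $u_i$ and to the covectors $\nu_i=d\psi_i$ at its base. A polynomial map of degree at most $D$, bounded by $2$ on $B_{1/8}$, differs on $B_\theta$ by at most $A\theta^{k+1}$ from its Taylor polynomial of degree $k$. Fix $\theta<1/8$ with $A\theta^{1/8}\leq\frac12$, put $\eta=\frac12\theta^{10}$, and take the corresponding $\delta$. By Lemma~\ref{lem:baire}, for some configuration there is a ball $U$ in the given open set such that, for each $i$, every point of $U$ lies on a flat shadow boundary with $|u-u_i|\leq\delta$ and $|d\psi-\nu_i|\leq\delta$ on $U$. The estimates below are locally uniform in $U$, for small $r$.

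Let $P$ realize $E_k(y,r)$, and take such a shadow boundary through a point $y_1\in B(y,r/4)$. It is the graph of a function $\zeta$ over $\ker\nu_i$, and along it
\[(\nabla f-P)\cdot u=q^n-q^0f-P\cdot u.\]
We claim that, within $B(y,r/2)$, the right-hand side differs by at most $e(r)$ from a polynomial of degree at most $d$ on $\ker\nu_i$, where
\[e(r)=Ar\quad\text{if }k=0,\qquad e(r)=Ar^{s+3/4}\quad\text{if }k=9\text{ and }\nabla f\in C^s,\ \tfrac34\leq s<9.\]
In the first case the right-hand side is Lipschitz. In the second, $f$ and $\zeta$ are bounded in $C^{s+1}$, and $|dP|\leq Ar^{-1}\osc_{B(y,r)}\nabla f\leq Ar^{-1/4}$. So it suffices to replace $f$ and $\zeta$ by their Taylor polynomials at $y_1$.

Lemma~\ref{lem:approx} therefore applies to $X(y')=(\nabla f-P)(y+ry')/(E_k(y,r)+e(r)/\delta)$, and yields
\[E_k(y,\theta r)\leq\theta^{k+7/8}\big(E_k(y,r)+e(r)/\delta\big).\]
Iterating with $k=0$ gives $\nabla f\in C^{3/4}$. Iterating with $k=9$ improves $C^s$ to $C^{s+1/2}$ for $s=\frac34,\frac54,\dots,\frac{35}4$. Hence $f\in C^{10}(U)$. Finally, $\nabla f$ is injective, so its image is open, and by Sard's theorem $D^2f$ is non-singular somewhere.
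\end{proof}

\section{Infinitesimal constraints on the light sources}

\subsection{The cubic form}

Suppose that $f\in C^{10}$, and write $g=D^2f$ and $C=D^3f$. By \eqref{eq:xi}, the first two differentials of $-\xi(q)$ are $g(u,\cdot)$ and $C(u,\cdot,\cdot)-q^0g$. For a flat source we have $-\xi(q)=\rho\psi$ with a function $\rho$ of class $C^8$. Hence on $S(q)$
\begin{equation}\label{eq:rho}g(u,\cdot)=\rho\,d\psi,\qquad\xi(\dot q)=-\rho\,\dot h(x).\end{equation}
Here $(\dot q,\dot h)$ is the velocity of any $C^1$ curve of flat sources through $(q,h)$. The second identity follows from the first by differentiating $\xi(q)=0=h(x)$ at a point moving with the shadow boundary.

Assume now that $g=\langle\cdot,\cdot\rangle$ is positive definite. Orthogonality will refer to $g$. Then $\rho\neq0$, and comparing second differentials gives, as in \cite[\S5]{Za},
\begin{equation}\label{eq:adm}C(u,a,b)=\lambda\langle a,b\rangle+\langle u,a\rangle\langle v,b\rangle+\langle u,b\rangle\langle v,a\rangle\qquad(a,b\in\R^m),\end{equation}
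where $\lambda=q^0+\rho h^n$ and $\langle v,\cdot\rangle=d\log|\rho|$. Call any $u\neq0$ \emph{admissible} if it satisfies \eqref{eq:adm} for some $\lambda$ and $v$.

We say that $C$ is \emph{trivial} on a subspace $W$ if $C(a,a,a)=3\langle w,a\rangle\langle a,a\rangle$ for some $w$ and all $a\in W$, and simply trivial if $W=\R^m$. Subtracting such a form from $C$ replaces $(\lambda,v)$ by $(\lambda-\langle w,u\rangle,v-w)$, so it preserves admissibility. Changing the vertical direction of the chart changes $C$ by a trivial form. In particular, up to a trivial form, the cubic form of a transversal hyperplane section is the restriction of $C$. Triviality of $C$ means that some quadric has third-order contact with the graph.

\begin{theorem}[{Maschke--Pick--Berwald \cite[Theorem~II.4.5]{NS}; for finite smoothness see \cite[\S3]{Za}}]\label{thm:MPB}
If $m\geq2$, $f\in C^{10}$, $g$ is positive definite and $C$ is trivial at all points of a connected open set, then the graph over this set lies in a quadric.
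\end{theorem}

\subsection{Dimension three}

\begin{lemma}\label{lem:15}
If $m=2$ and $C$ is not trivial at a point, then at most $15$ tangent lines through this point contain a flat source.
\end{lemma}

\begin{proof}
Choose affine coordinates centred at the point in which $f=\frac12|y|^2+O(|y|^3)$ and the cubic term is harmonic. Write $f_{ij}=\partial_1^i\partial_2^jf(0)$, $a=f_{12}=-f_{30}$ and $b=f_{03}=-f_{21}$. Then $(a,b)\neq0$.

Suppose that $q=(\kappa,1,0,0)$ is flat. By \eqref{eq:rho}, $S(q)$ has an equation $y_1=\mu f$, and along it $\partial_1f=\kappa(y\cdot\nabla f-f)$. With $\tau=y_2$ as a parameter we have, up to $O(\tau^5)$,
\begin{align*}
f&=\tfrac{\tau^2}2+b\tfrac{\tau^3}6+(f_{04}+3\mu^2+6a\mu)\tfrac{\tau^4}{24},\\
y\cdot\nabla f-f&=\tfrac{\tau^2}2+2b\tfrac{\tau^3}6+(3f_{04}+3\mu^2+12a\mu)\tfrac{\tau^4}{24},\\
\partial_1f&=(\mu+a)\tfrac{\tau^2}2+(f_{13}-2\mu b)\tfrac{\tau^3}6+\big(f_{14}+\mu f_{04}+6\mu f_{22}+3\mu^2(\mu+a)-4\mu b^2\big)\tfrac{\tau^4}{24}.
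\end{align*}
Therefore
\[\kappa-\mu=a,\qquad 2b(\kappa+\mu)=f_{13},\qquad f_{14}+(\mu-3\kappa)f_{04}+6\mu f_{22}-4\mu b^2-12a\kappa\mu=0.\]
Multiply the last identity by $b^2$, and substitute $b\kappa=\frac14f_{13}+\frac12ab$ and $b\mu=\frac14f_{13}-\frac12ab$. This gives
\[2ab^4+3a^3b^2+\Big[b^2(f_{14}-2af_{04}-3af_{22})+\tfrac12bf_{13}(3f_{22}-f_{04}-2b^2)-\tfrac34af_{13}^2\Big]=0.\]
Now rotate the coordinates by an angle $\vartheta$. Each $f_{ij}$ becomes a trigonometric polynomial of degree at most $i+j$, so the bracket has degree at most $13$. Both $a$ and $b$ have degree exactly $3$, and $a^2+b^2$ is constant. So $2ab^4+3a^3b^2=3(a^2+b^2)ab^2-ab^4$ has degree exactly $15$. The left-hand side thus has at most $30$ zeros modulo $2\pi$, and each tangent line containing a flat source accounts for two of them.
\end{proof}

\begin{remark}
This is the method of \cite[\S5]{Za}. We have given the computation because our identity for $f_{14}$ differs in its lower-order terms from the one printed there.
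\end{remark}

\subsection{Higher dimensions}

\begin{lemma}\label{lem:alg}
Let $m\geq3$.
\begin{enumerate}
\item[(a)] Given infinitely many admissible vectors, no two of them parallel or orthogonal, $C$ is trivial on the span of all but finitely many of them.
\item[(b)] Suppose that $C$ is not trivial and that $T$ contains $n$ flat sources in general position. Then $C$ is not trivial on any plane spanned by two non-orthogonal admissible vectors, and there are finitely many admissible directions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $c_{ij}=\langle u_i,u_j\rangle$. The symmetry of $C(u_i,u_j,\cdot)$ gives
\begin{equation}\label{eq:sym}\lambda_iu_j+c_{ij}v_i+\langle v_i,u_j\rangle u_i=\lambda_ju_i+c_{ij}v_j+\langle v_j,u_i\rangle u_j.\end{equation}
So any two of the lines $v_i+\R u_i$ meet, and these lines are concurrent or coplanar.

If they are concurrent, subtract a trivial form to get $v_i=\mu_iu_i$. Then \eqref{eq:sym} reads $\lambda_j=2\mu_ic_{ij}$ for $i\neq j$. Fix a finite subfamily with the same span as the whole family. For distinct $i,i'$ outside it, $\mu_iu_i-\mu_{i'}u_{i'}$ is orthogonal to this span. Hence $\mu_i=\mu_{i'}=0$, then $\lambda_i=0$, and so $C(u_i,\cdot,\cdot)=0$.

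If they are coplanar, all $u_i$ lie in a plane $W$. Take a unit vector $z\perp W$, and subtract a trivial form to make $C(\cdot,z,z)$ vanish on $W$. Then $\lambda_i=0$, so $C(u_i,w,w)=0$ for $w\perp u_i$. The odd trigonometric polynomial $C(w,w,w)$ on the unit circle of $W$ has infinitely many critical points, so it vanishes.

(b) Suppose that $C$ is trivial on such a plane $W=\Span\{u_1,u_2\}$. We may assume that $C$ vanishes on $W$. Then \eqref{eq:adm} gives $\lambda_i=0$ and $v_i\perp W$, and \eqref{eq:sym} gives $v_1=v_2$. After one more subtraction, $W$ lies in $N=\{w:C(w,\cdot,\cdot)=0\}$. Since $N\neq\R^m$, Lemma~\ref{lem:ind}(b) provides an admissible $u\notin N$ and a vector $w\in N$ with $\langle u,w\rangle=1$. Take $0\neq z\in N\cap u^\perp$. From $C(u,z,z)=0$ we get $\lambda=0$. From $C(u,w,w)=0$ we get $\langle v,w\rangle=0$, and then $C(u,w,\cdot)=0$ gives $v=0$. So $u\in N$, a contradiction. Finiteness now follows from (a), applied to directions near an accumulation point.
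\end{proof}

\section{Curves of light sources}

\subsection{Propagation of analyticity}

Let $(q(s),h(s))$ be a $C^1$ curve of flat sources with $h(q)=1$. Define linear maps $M(s)$ of $V$ by
\begin{equation}\label{eq:M}\dot Mv=-\dot h(Mv)\,q,\qquad M(0)=\mathrm{id}.\end{equation}
This is the usual transport along a curve of projections, cf.\ \cite[II.4.2]{Kato}. Since $h(s)\circ M(s)$ is constant, $M(s)$ maps $H(0)$ onto $H(s)$. By \eqref{eq:sign}, the vector field $(1,-\dot h(x)q)$ is tangent to the $C^1$ manifold $\{(s,x):x\in S(q(s))\}$. By uniqueness of solutions, $M(s)$ maps $S(q(0))$ onto $S(q(s))$.

Write $(q_1,h_1)=(q(0),h(0))$. If $(q_2,h_2)$ is a flat source with $\pi_1q_2\notin\pm\hat K$, then by \eqref{eq:section}, for small $s$,
\begin{equation}\label{eq:moved}\big(M(s)^{-1}\pi(s)q_2,\ h_2\circ M(s)|_{H_1}\big)\end{equation}
is a flat source of $K\cap H_1$. The velocity of its second component at $s=0$ is $-h_2(q_1)\dot h|_{H_1}$.

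\begin{lemma}\label{lem:prop}
Assume \PP{n}. Let $(x,\xi)$ be a contact pair, and suppose that a source $q_1\in T$ lies on an analytic curve of flat sources with $\dot h(x)\neq0$ and $\xi(\dot q)\neq0$. Then near $x$ the boundary is analytic and $g$ is positive definite.
\end{lemma}

\begin{proof}
Call a flat source in $T$ \emph{movable} if it lies on an analytic curve of flat sources with $\dot h(x)\neq0$. We prove the following by induction on the dimension, for all regular bodies. \emph{If the directions of flat sources $q_1,\dots,q_m$ form a basis of $T/x$, and each $q_j$ is movable or satisfies $h_j(q_i)\neq0$ for some $i<j$, then $\partial K$ is analytic near $x$.}

For $m=0$ there is nothing to prove. Otherwise $q_1$ is movable. Consider the sources $\pi_1q_j$, $j\geq2$, of $K\cap H_1$. If $q_j$ is movable, so is $\pi_1q_j$, by \eqref{eq:section}. If $h_j(q_1)\neq0$, then $\pi_1q_j$ is movable by \eqref{eq:moved}. In the remaining case $h_j(\pi_1q_i)=h_j(q_i)\neq0$ for some $2\leq i<j$. By induction, $S(q_1)$ is analytic near $x$. As $\dot h(x)\neq0$, the map $(s,x')\mapsto M(s)x'$ is an analytic local diffeomorphism $\R\times H_1\to V$ at $(0,x)$. It takes $\R\times S(q_1)$ to $\partial\hat K$, which completes the induction.

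Starting with the given $q_1$, repeated use of Lemma~\ref{lem:ind}(b) produces such a basis. So $\partial K$ is analytic near $x$. By \eqref{eq:rho}, $g\neq0$ at $x$, and each flat source in $T$ has $u\in\ker g$ or $h|_{\ker g}=0$. Lemma~\ref{lem:ind}(b) gives $\ker g=0$.
\end{proof}

\subsection{Exclusion of non-quadratic pieces}

\begin{proposition}\label{prop:trivial}
Assume \PP{n}, $n\geq4$. On any open set where $f\in C^{10}$ and $g$ is positive definite, $C$ is trivial.
\end{proposition}

Suppose, to the contrary, that $C$ is non-trivial on an open set $U$, which we shrink whenever convenient. By Lemma~\ref{lem:alg}(b), each point has finitely many admissible directions. Admissibility is a semialgebraic condition. By cell decomposition \cite{BCR}, the pairs $(g,C)$ with finitely many admissible directions split into finitely many analytic submanifolds, over each of which these directions are given by analytic maps with distinct values. The preimage in $U$ of one of the submanifolds has interior. So we may assume that the admissible directions form finitely many line fields of class $C^7$, distinct at every point.

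By Lemma~\ref{lem:baire}, we may also assume that $n$ fixed fields $u_1,\dots,u_n$ are, at every point, the directions of flat sources in general position. Along a shadow boundary, the direction of its source is admissible and continuous, so it stays in one field. Hence $u_i^\perp$ is tangent to a foliation by pieces of flat shadow boundaries. Each leaf determines its hyperplane through $n$ of its points, and its source through $n$ tangent hyperplanes. We obtain $C^2$ curves $(q_i,h_i)$ of flat sources, parametrized by the leaves. They satisfy $\dot h_i(x)\neq0$ and, by \eqref{eq:rho}, $\xi(\dot q_i)\neq0$.

We may assume that each product $\langle u_i,u_j\rangle$ vanishes everywhere or nowhere. In the latter case we call $i\neq j$ \emph{adjacent}. The resulting graph is connected by Lemma~\ref{lem:ind}(b). Take the parameter intervals so short that leaves of different foliations meet in $U$. At their common points, \eqref{eq:rho} gives
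\begin{equation}\label{eq:rec}\rho_ih_i(q_j)=\langle u_i,u_j\rangle=\rho_jh_j(q_i),\qquad\rho_i=-\xi(\dot q_i)/\dot h_i(x).\end{equation}

\begin{claim}\label{cl:dep}
If $1$ and $2$ are adjacent, then for all values of the two parameters both quadruples $h_1,h_2,\dot h_1,\dot h_2$ and $q_1,q_2,\dot q_1,\dot q_2$ are linearly dependent.
\end{claim}

\begin{proof}
Normalize $h_i(q_i)=1$. Let $E=H_1\cap H_2$, and let $\Gamma$ be the intersection of the two leaves. It is open in the boundary of the regular body $K\cap E$, whose dimension is $n-2\geq2$. Suppose that $\dot h_1,\dot h_2$ are independent on $E$. Their pencil contains at most two hyperplanes supporting $K\cap E$. So at some $x\in\Gamma$ the form
\[\omega=\dot h_1/\dot h_1(x)-\dot h_2/\dot h_2(x)\]
is non-zero on $(T\cap E)/x=W^\perp$, where $W=\Span\{u_1,u_2\}$. Let $z\in W^\perp$ be a unit vector with $\langle z,\cdot\rangle$ proportional to $\omega$ on $W^\perp$, and let $w_i\in W\cap u_i^\perp$ be unit vectors.

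Letting $q_2$ vary in \eqref{eq:moved}, we get a two-parameter family of flat sources of $K\cap H_1$. The partial velocities of their hyperplanes are $-h_2(q_1)\dot h_1$ and $\dot h_2$. So the hyperplanes through $x$ form a $C^1$ curve whose velocity is a non-zero multiple of $\omega$. By \eqref{eq:rho}, the directions of these sources form a $C^1$ curve $w(\tau)$ in $u_1^\perp$ with $\Span\{w(0),w'(0)\}=\Span\{w_1,z\}$. Apply Lemma~\ref{lem:15} to $K\cap H_1$ if $n=4$, and Lemma~\ref{lem:alg}(a) if $n\geq5$. It follows that $C$ is trivial on $\Span\{w_1,z\}$. By symmetry, it is trivial on $\Span\{w_2,z\}$.

Subtract a trivial form to make $C(\cdot,z,z)$ vanish on $W$. Then
\[C(w_i,w_i,w_i)=3C(w_i,z,z)=0,\qquad C(u_i,w_i,w_i)=C(u_i,z,z)=0.\]
So $C(\cdot,w_i,w_i)$ vanishes on $W$ for $i=1,2$. As $w_1,w_2$ span $W$, the form $C$ vanishes on $W$, contrary to Lemma~\ref{lem:alg}(b).

Thus $\dot h_1(x)/\dot h_2(x)$ is constant on $\Gamma$. By \eqref{eq:rec}, so is $\xi(\dot q_1)/\xi(\dot q_2)$. The covectors $\xi$ along $\Gamma$ span the annihilator of $q_1,q_2$, which gives the second dependence.
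\end{proof}

\begin{claim}\label{cl:lines}
Each curve $q_i$ spans a $2$-dimensional subspace $Q_i\subset V$, and each curve $h_i$ spans a $2$-dimensional subspace $\mathcal H_i\subset V^*$.
\end{claim}

\begin{proof}
Let $j$ be adjacent to $1$, and fix a value of its parameter. By Claim~\ref{cl:dep}, $\dot q_1$ is always a multiple of $q_1$ modulo $\Span\{q_j,\dot q_j\}$. So the curve $q_1$ lies in a $3$-dimensional subspace containing $q_j$. Suppose that it spans this subspace $P$. Then $P$ contains the curve $q_j$ for every $j$ adjacent to $1$. As $\dim(P\cap T)=2$ and any three of the sources in $T$ are independent, $1$ has just one neighbour, say $2$. By connectedness, $2$ has another neighbour, say $3$. Then $h_3$ vanishes on the curve $q_1$, hence on $P$, although $h_3(q_2)\neq0$. This is a contradiction. The argument for $h_i$ is the same, with $V$ and $V^*$ exchanged.
\end{proof}

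Fix adjacent indices $1,2$. By the two claims, $Q_1\cap Q_2$ is spanned by a vector $e_0$, and $\mathcal H_1\cap\mathcal H_2$ by a covector $l_0$. After shrinking, rescaling and reparametrizing, we can write
\[q_i(t)=e_i-a_i(t)e_0,\qquad h_i(t)=l_i-tl_0,\qquad a_i'\neq0\qquad(i=1,2),\]
with $\xi(e_0)\neq0$ and $l_0(x)>0$ on $U$.

\begin{claim}\label{cl:types}
After exchanging the indices if necessary, and changing the bases $e_i,l_i$, the function $a_1$ is analytic and one of the following holds:
\begin{enumerate}
\item[(i)] $a_2=t^k$ with $t>0$ and $k\neq0,1$, \ $l_2(Q_1)=0$, \ $\mathcal H_1(e_2)=0$, \ $l_2(e_2)\neq0$;
\item[(ii)] $a_2=\log t$, \ $l_2(Q_1)=0$, \ $\mathcal H_1(e_0)=0$;
\item[(iii)] $a_2=\exp t$, \ $l_0(Q_1)=0$, \ $\mathcal H_1(e_2)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
On $U$ we have $\xi(e_i)/\xi(e_0)=a_i(l_i(x)/l_0(x))$. If both $a_i$ were affine, both functions $\rho_i=-\xi(q_i)/h_i(x)$ would be constant multiples of $\xi(e_0)/l_0(x)$ on $U$. Then $v_1=v_2$ in \eqref{eq:adm}, and we could assume $v_1=v_2=0$. By \eqref{eq:sym}, also $\lambda_1=\lambda_2=0$, contrary to Lemma~\ref{lem:alg}(b). So we may assume that $a_2$ is not affine.

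Equation \eqref{eq:rec} becomes
\begin{equation}\label{eq:fe}a_1'(s)\;h_1(s)\big(e_2-a_2(t)e_0\big)=a_2'(t)\;(l_2-tl_0)\big(q_1(s)\big)\neq0.\end{equation}
For fixed $s$, this has the form $\beta(a_2)=\alpha(t)a_2'$ with affine functions $\alpha,\beta$. Hence $a_2$ is analytic, and likewise $a_1$. Up to affine changes of $t$ and $a_2$, the non-affine solutions are $t^k$ ($k\neq0,1$), $\log t$ and $\exp t$. Each of them determines $(\alpha,\beta)$ up to a factor, as $(t,a_2)$, $(t,1)$ and $(1,a_2)$ respectively. Since this holds for all $s$, we obtain the stated vanishing conditions.

It remains to treat case (i) with $l_2(e_2)=0$. Here $c=l_0(e_0)\neq0$, because $h_2(q_2)=cta_2$. Change $e_1$ and $l_1$ so that $l_0(e_1)=l_1(e_0)=0$. Then \eqref{eq:fe} reads $sa_1'/a_1=ta_2'/a_2=k$, so after rescaling $a_1=s^k$. Moreover, $\det(h_i(q_j))_{i,j=1,2}=l_1(e_1)\,cta_2$, and this is non-zero by \eqref{eq:rec}. So (i) holds with the indices exchanged.
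\end{proof}

So far the argument has been local. We now leave $U$.

\begin{proof}[Proof of Proposition~\ref{prop:trivial}]
Fix $x_0\in U$, and let $(q_1,h_1)$ be the source of the first leaf through it. Put $\bar e_0=\pi_1e_0\in Q_1$ and $\bar e_2=\pi_1e_2$. The vectors $x_0,\bar e_0,\bar e_2$ span a projective plane $\Pi\subset H_1$ that is transversal to $\partial K$ at $x_0$. So $\gamma=\partial K\cap\Pi$ is a closed, strictly convex $C^1$ curve. Since $h_2(\pi_1q_2)\neq0$, the forms $l_0,l_2$ are independent on $\Pi$. Let $O\in\Pi$ be their common zero. Along $\gamma$ we have $h_1(x)=0=\xi(q_1)$. Applying \eqref{eq:sign} to two members of each of the two families, we see that along $\gamma$
\begin{align}
l_0(x)=0&\iff\xi(\bar e_0)=0,\label{eq:F1}\\
x=O&\iff\xi(\bar e_0)=\xi(\bar e_2)=0.\label{eq:F2}
\end{align}
Let $\gamma_+$ be the part of $\gamma$ where $l_0>0$. By \eqref{eq:F1} and Lemma~\ref{lem:prop}, $\gamma_+$ is analytic and has non-zero curvature everywhere. Regard it as a closed subset of the affine plane $\{l_0=1\}$, with coordinates $t=l_2$ and $z$, where $z$ is a linear form with $z(O)\neq0$. Then $O$ is the vertical direction. Near $x_0$ the curve is a graph $z=\varphi(t)$, and up to a factor
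\begin{equation}\label{eq:ode}\xi=z-\varphi l_0-\varphi'(l_2-tl_0),\qquad\xi(\bar e_2)=a_2(t)\,\xi(\bar e_0).\end{equation}

\emph{Case 1: $l_0(\bar e_0)=0$.} If $\bar e_0$ were outside $\gamma$, the two tangents through it would touch $\gamma$ on a line through $\bar e_0$, by \eqref{eq:F1}. If it were inside, \eqref{eq:F1} would give a tangent through an interior point. Both are impossible. So $\bar e_0\in\gamma$, and by \eqref{eq:F1} the line $\{l_0=0\}$ is the tangent there. Moreover, $\bar e_0=O$. In cases (i) and (ii) this holds because $l_2(Q_1)=0$. In case (iii) it follows from $l_0(\bar e_2)=0$ and \eqref{eq:F2}.

Thus $\gamma_+$ is the graph of an analytic function $\varphi$ on all of $\R$, and $\varphi'$ is a diffeomorphism of $\R$. By \eqref{eq:ode}, $a_2$ extends analytically to $\R$, which excludes (ii). In cases (i) and (iii) we have $l_0(\bar e_2)=0$, so $a_2$ is a non-constant affine function of $\varphi'$. But neither $t^k$, $k\neq1$, nor $\exp t$ extends to an analytic diffeomorphism of $\R$.

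\emph{Case 2: $\kappa=l_0(\bar e_0)\neq0$.} Then (i) holds, so $l_2(\bar e_0)=l_0(\bar e_2)=0$ and $b=l_2(\bar e_2)\neq0$. The point $O$ is not on the line $\bar e_0\bar e_2$, so $O\notin\gamma$ by \eqref{eq:F2}. Choose $z$ vanishing on this line. Then $\bar e_0$ is the origin of the $(t,z)$-plane, and by \eqref{eq:F1} no tangent of $\gamma_+$ passes through it. With $r=k+1\neq1,2$, equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:fermat}(b+\kappa t^r)\varphi'=\kappa t^k\varphi.\end{equation}
At $x_0$ we have $b+\kappa t^r=h_2(\pi_1q_2)\neq0$. Let $(t_-,t_+)$ be the corresponding component of $\{t>0:b+\kappa t^r\neq0\}$. The solution $\varphi$ extends to this interval, and by analyticity its graph stays in $\gamma_+$. Since $O\notin\gamma$, the limit of $\varphi$ at $t_-$ is finite, and gives a point of $\gamma_+$.

If $t_-=0$, the tangent at this point misses the origin. So it is not vertical, $\varphi$ is analytic at $0$, and $\varphi(0)\neq0\neq\varphi''(0)$. By \eqref{eq:fermat}, $t^k=b\varphi'/(\kappa(\varphi-t\varphi'))$. The right-hand side is analytic at $0$ and vanishes there to order at most one. This forces $k\in\{0,1\}$, a contradiction.

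If $t_->0$, then $r\neq0$ and $\varphi=c|b+\kappa t^r|^{1/r}\sim c'(t-t_-)^{1/r}$ with $c,c'\neq0$. Boundedness gives $r>0$. If $r<1$, the limiting tangent is the $t$-axis, which contains the origin. If $r>1$, it is vertical, and finite non-zero curvature forces $r=2$. This is again a contradiction.
\end{proof}

\section{Proofs of the main theorems}

It remains to join the quadratic pieces. This is immediate for boundaries of class $C^3$, but not for regular bodies, since two different ellipsoidal caps can be tangent along their common rim.

\begin{lemma}\label{lem:glue}
Let $K$ be regular with property \PP{n}, $n\geq3$. Let $Z$ be the closed set of points of $\partial K$ that have no neighbourhood contained in a quadric. If $Z$ is nowhere dense, then $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
By strict convexity, each component of $\partial K\setminus Z$ lies in a unique non-degenerate quadric $B(x,x)=0$, and $\xi\parallel B(x,\cdot)$ on its closure. If the shadow boundary of a flat source meets this component, then $h\parallel B(q,\cdot)$. We call such a pair $(q,h)$ \emph{$B$-polar}. It suffices to show that $Z$ is empty. Suppose it is not.

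\emph{Step 1: localization.} Take $U$ and $\mathcal F$ from Lemma~\ref{lem:baire}, with $\mathcal F$ so small that any two of its members satisfy $h_i(\tilde q_i)\neq0$ and, if they have a common base, $d\psi_i\nparallel d\tilde\psi_j$ there for $i\neq j$. From now on, configurations are members of $\mathcal F$ based in $Z\cap U$. Let $L_i\subset V$ be the span of their $i$th sources. Shrink $U$ until no $L_i$ can be decreased by passing to a smaller ball meeting $Z$.

If $\dim L_i\geq2$, the points where $L_i\subset T$ lie in the intersection of $\partial K$ with a flat of codimension $2$. Finitely many such sets do not disconnect $U$. So they cannot cover $Z\cap U$, for otherwise $U$ would lie in one quadric. Shrinking again, we may assume that $L_i\not\subset T$ throughout $U$ whenever $\dim L_i\geq2$.

Call $i\neq j$ a \emph{successor} of $j$ if $h_j(q_i)\neq0$ in the common pattern. Every index has a successor. No two indices $i,j$ are each other's only successors, since then $d\psi_i$ and $d\psi_j$ would have the same kernel.

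\emph{Step 2: touching points.} A \emph{touching point} is a point $p\in Z\cap U$ together with an open ball in the chart that misses $Z$ and has $p$ on its boundary. Let $\nu$ be the outer conormal of the ball at $p$, and let $B$ be the quadric containing it. Call $j$ \emph{exceptional} if $d\psi_j\parallel\nu$ for some configuration based at $p$. At most one index is exceptional.

If $i$ is not exceptional, then by transversality and compactness the $i$th shadow boundary of every configuration based near $p$ meets the ball. So these sources are $B$-polar. Also $\dim L_i\geq2$. Otherwise $Z\cap U$ would lie in a single shadow boundary, both sides of which meet the ball near $p$, and we would have $p\notin Z$.

\emph{Step 3: every touching point has an exceptional index with exactly one successor, and this successor is exceptional at some touching point.} Suppose this fails at $p$. Fix a configuration based at $p$, with $d\psi_j\parallel\nu$ if some $j$ is exceptional. Let $I$ be the set of non-exceptional $i$ with $\nu(u_i)\neq0$. If no index is exceptional, then $|I|\geq2$ by general position. Otherwise $I$ is the set of successors of $j$. So our supposition implies that at every touching point some $i\in I$ is not exceptional.

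For $i\in I$, choose $w_i\in L_i$ outside the tangent hyperplane at $p$. For $x=(1,y,f(y))$ near $p$, put
\[q_i(y)=q_i-\frac{B(q_i,x)}{B(w_i,x)}\,w_i\in L_i.\]
Then $B(q_i(y),x)=0$, and $q_i(y)\to q_i$ as $y\to p$.

Let $y\notin Z$ be near $p$, and let $B'$ be the quadric of its component. A nearest point $p'\in Z$ to $y$ is a touching point near $p$. Choose $i\in I$ that is not exceptional at $p'$. The $i$th sources of the configurations based near $p'$ span $L_i$, and are both $B$-polar and $B'$-polar. So $B'(q,\cdot)=c(q)B(q,\cdot)$ for each of them. As any two of them satisfy $B(q,\tilde q)\neq0$, symmetry shows that $c(q)$ is constant. Hence $B'(q_i(y),x)=0$, that is, $\xi(q_i(y))=0$. By density and continuity, every $y$ near $p$ satisfies $\xi(q_i(y))=0$ for some $i\in I$.

Put $F(y)=B(x,x)$. For $q=q_i(y)$ as above we have $\partial_ux=q-q^0x$, so $\partial_uF=-2q^0F$. Thus at every point near $p$ there is $u$ with
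\begin{equation}\label{eq:gron}|u|\leq A,\qquad|\nu(u)|\geq1/A,\qquad|\partial_uF|\leq A|F|.\end{equation}
Take $p$ as the origin, so that the ball is $\{\nu(y)+\kappa|y|^2<0\}$, and put $\sigma=\nu(y)+2\kappa|y|^2$. Wherever $F\neq0$, we have $\sigma\geq\kappa|y|^2$. Since $p\in Z$, the function $F$ does not vanish identically near $0$. So for small $\varepsilon>0$ the function $F^2(\varepsilon-\sigma)$ attains a positive maximum at a point with $\kappa|y|^2<\varepsilon$. There
\[2\,\partial_uF/F=\partial_u\sigma/(\varepsilon-\sigma),\qquad0<\varepsilon-\sigma\leq\varepsilon.\]
This contradicts \eqref{eq:gron} as $\varepsilon\to0$.

\emph{Step 4: conclusion.} Touching points exist because $Z$ is nowhere dense. Let $j_0$ be exceptional at one of them, $p$. Step~3 gives indices $j_1,j_2,j_3$ such that $j_{k+1}$ is the only successor of $j_k$. By Step~1, $j_2\neq j_0$. So at $p$ the sources with indices $j_1$ and $j_2$ are both $B$-polar. By the symmetry of $B$, $j_1$ is a successor of $j_2$. Then $j_1$ and $j_2$ are each other's only successors, a contradiction.
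\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
By Lemma~\ref{lem:C2}, $K$ is regular. By Proposition~\ref{prop:smooth}, $\partial K$ is of class $C^{10}$ with positive definite $g$ on a dense open set. There $C$ is trivial, by Proposition~\ref{prop:trivial} if $n\geq4$ and by Lemma~\ref{lem:15} if $n=3$. Theorem~\ref{thm:MPB} and Lemma~\ref{lem:glue} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:encl}, $K$ is regular. Every tangent line contains a flat source, so $K$ has property \PP{N} for all $N$, and Theorem~\ref{thm:A} or \ref{thm:B} applies. An embedded sphere surrounding $K$ is compact and meets every line that meets $K$, which gives Conjecture~\ref{con}.
\end{proof}

\section{Lower bounds on the number of light sources}\label{sec:bounds}

\subsection{The global problem}

Every regular body of revolution has property \PP{n-1}. Indeed, each direction orthogonal to the axis is a flat source at infinity, by mirror symmetry. A tangent hyperplane contains $n-2$ independent directions of this kind, and $n-1$ at the two poles. Away from the poles it also meets the axis, possibly at infinity, in one more source, whose shadow boundary is a parallel. These $n-1$ sources are in general position. So the number $n$ in Theorem~\ref{thm:A} is optimal, even for analytic bodies.

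\subsection{The local problem}

Let $K$ be the unit ball of $\ell^p_n$, $1<p<\infty$, $p\neq2$. Then $\hat K$ is given by $x_0\geq(\sum_{i\geq1}|x_i|^p)^{1/p}$ in the standard basis $e_0,\dots,e_n$. At a contact pair with no vanishing coordinate, each of the points
\[q_{ij}=\xi_je_i-\xi_ie_j\in T,\qquad0\leq i<j\leq n,\]
is a flat source, because $\xi_i/\xi_j$ determines $x_i/x_j$. For $i,j\geq1$ these correspond to the known norm-one projections onto hyperplanes of $\ell^p_n$, cf.\ \cite{BM}.

Regard the $q_{ij}$ as edges of a complete graph on $n+1$ vertices. If $n-1$ edges form a forest, it has two components, and their span consists of the vectors $v$ for which $\sum\xi_iv_i$ vanishes over each component. This span does not contain $x$, since $\xi_ix_i<0$ for all $i\geq1$. Hence the $n+1$ edges of a Hamiltonian cycle are in general position. For $n=3$, all six edges are. So $n+1$ sources at each point of an open piece of $\partial K$, or six if $n=3$, do not force this piece to lie in a quadric.

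In \cite[\S6.2]{Za}, the sources $q_{01},\dots,q_{0n}$ on the coordinate axes are used to argue that $n$ sources cannot suffice. However, at a point where $x_n$ is the only vanishing coordinate, $n-1$ of them lie in the hyperplane $x_n=0$, together with the point itself. So general position fails there. Points of this kind are the ones reached in the proof of Proposition~\ref{prop:trivial}.

\section{Concluding remarks}

In dimension $3$ we have not found the optimal number of sources. It lies between $3$ and $16$, and the case $n=3$ of the conjecture of \cite{Za}, that four sources suffice, remains open. By \S\ref{sec:bounds}, a local argument cannot give less than seven. Proposition~\ref{prop:smooth} and Lemmas~\ref{lem:prop} and \ref{lem:glue} need only three sources. What is missing is a substitute for Claims~\ref{cl:dep} and \ref{cl:lines}, since in $\R^3$ two transversal shadow boundaries meet in isolated points.

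We also do not know whether Theorems~\ref{thm:A} and \ref{thm:B} hold for bodies of class $C^1$ that are neither strictly convex nor of class $C^2$.

\end{document}
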